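\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf A necessary and sufficient decay condition for standing waves of coupled nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system $-\e^2\Delta u+a(x)u=\mu_1u^3+\beta uv^2$, $-\e^2\Delta v+b(x)v=\mu_2v^3+\beta u^2v$ in $\R^N$, $N=2,3$, with nonnegative continuous potentials. For $N=3$ and large $\beta$, Chen and Zou found positive solutions concentrating at local minima of the limit energy, provided that $a,b\ge c|x|^{-2}(\log|x|)^{-1}$ near infinity. We replace this bound by a necessary and sufficient condition, for strong and for weak coupling: concentrating solutions exist for all small $\e$ if and only if, for one value of $\e$, the system has a positive decaying supersolution outside a ball. If $N=3$ and $a,b=o(|x|^{-2})$, this happens exactly when
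$$\liminf_{r\to\infty}\frac1{\log\log r}\int_{|x|<r}\frac{V(x)}{|x|}\,dx>0\quad\text{for $V=a$ and for $V=b$},$$
and we determine the exact decay rate of each component. In particular, near infinity the potentials may be supported in two disjoint and arbitrarily thin cones.
\end{abstract}

\section{Introduction}

This paper is about standing waves of the Gross--Pitaevskii system
\begin{equation}\label{GP}
\begin{cases}
i\hbar\,\partial_t\Phi_1=-\frac{\hbar^2}{2}\Delta\Phi_1+a(x)\Phi_1-(\mu_1|\Phi_1|^2+\beta|\Phi_2|^2)\Phi_1,\\
i\hbar\,\partial_t\Phi_2=-\frac{\hbar^2}{2}\Delta\Phi_2+b(x)\Phi_2-(\mu_2|\Phi_2|^2+\beta|\Phi_1|^2)\Phi_2,
\end{cases}
\end{equation}
in $\R^N$, $N\in\{2,3\}$. It models a mixture of two Bose--Einstein condensates \cite{EGBB}. The constants $\mu_1,\mu_2$ describe the interaction within each condensate and $\beta$ the interaction between them. We treat the attractive case $\mu_1,\mu_2,\beta>0$. If we insert $(\Phi_1,\Phi_2)=e^{-iEt/\hbar}(u,v)$, absorb $E$ into the potentials and write $\e^2=\hbar^2/2$, we arrive at
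\begin{equation}\label{sys}
\begin{cases}
-\e^2\Delta u+a(x)u=\mu_1u^3+\beta uv^2,&x\in\R^N,\\
-\e^2\Delta v+b(x)v=\mu_2v^3+\beta u^2v,&x\in\R^N,\\
u(x),v(x)\to0\ \text{ as }|x|\to\infty.
\end{cases}
\end{equation}
A solution is called \emph{positive} if $u>0$ and $v>0$.

For potentials with a positive lower bound, the limit $\e\to0$ was studied by Lin and Wei \cite{LW}, by Montefusco, Pellacci and Squassina \cite{MPS}, and by Ikoma and Tanaka \cite{IT}. The last paper obtains, for weak coupling, solutions both of whose components survive in the limit. Byeon \cite{By} investigated concentration at points other than minima, a question which we do not pursue. Decaying potentials were considered by Chen and Zou \cite{CZ}. They constructed concentrating positive solutions for $N=3$ and large $\beta$ under the assumption
\begin{itemize}
\item[$(V_2)$] $\displaystyle\liminf_{|x|\to\infty}a(x)|x|^2\log|x|>0$ \ and \ $\displaystyle\liminf_{|x|\to\infty}b(x)|x|^2\log|x|>0$.
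\end{itemize}
Later An and Wang \cite{AW} treated small $\beta$ at common local minima of $a$ and $b$. They allow compactly supported potentials for higher powers, but for the cubic system they require $\liminf|x|^2\min\{a,b\}>0$. Potentials which have zeros but do not decay are studied in \cite{CJSZ}.

Some condition at infinity is unavoidable, because $-\Delta u\ge u^3$ has no positive solution in an exterior domain of $\R^N$ for $N\le3$. {\it The conditions used so far are pointwise lower bounds, and they are not necessary. Our aim is to find the exact condition.} We keep the labels of \cite{CZ} and assume
\begin{itemize}
\item[$(V_1)$] $a,b$ are continuous and nonnegative on $\R^N$;
\item[$(V_3)$] $a,b>0$ on the closure of a bounded domain $\Lambda$.
\end{itemize}
We also write $a_1=a$, $a_2=b$ and $F(s,t)=\frac14(\mu_1s^4+2\beta s^2t^2+\mu_2t^4)$.

The profile of a solution concentrating at $P\in\overline\Lambda$ solves the constant coefficient problem
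\begin{equation}\label{lim}
-\Delta w_i+a_i(P)w_i=\partial_iF(w),\quad i=1,2,\qquad w=(w_1,w_2)\in H:=H^1(\R^N)^2,
\end{equation}
whose energy is
$$L_P(w)=\frac12\|w\|_P^2-\int F(w),\qquad \|w\|_P^2=\sum_{i=1}^2\int|\nabla w_i|^2+a_i(P)w_i^2 .$$
We use an index $k\in\{1,2\}$ for the two coupling regimes. The value $k=2$ is allowed only if $\beta<\sqrt{\mu_1\mu_2}$. Put
\begin{align*}
k=1:&\quad H_1=H\setminus\{0\},&&\Psi_P(w)=\max_{t\ge0}L_P(tw),\\
k=2:&\quad H_2=\{w\in H: w_1\ne0,\ w_2\neq0\},&&\Psi_P(w)=\max_{s,t\ge0}L_P(sw_1,tw_2),
\end{align*}
and $m(P)=\inf_{H_k}\Psi_P$. For $k=1$ this is the function $m$ of \cite{CZ}. We assume
\begin{itemize}
\item[$(V_4)$] there is an open set $O\subset\Lambda$ with $m_0:=\inf_Om<\inf_{\partial O}m$,
\end{itemize}
and set $\M=\{P\in O:m(P)=m_0\}$.

Let $Q_{i,P}\in H^1(\R^N)$ be the unique positive radial solution of $-\Delta Q+a_i(P)Q=\mu_iQ^3$ (see \cite{K}). Let $e_i(P)=\frac{\mu_i}4\int Q_{i,P}^4$ be its energy and, following Ambrosetti and Colorado \cite{AC}, let
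$$\beta_i(P)=\inf_{\vp\in H^1(\R^N)\setminus\{0\}}\frac{\int|\nabla\vp|^2+a_{3-i}(P)\vp^2}{\int Q_{i,P}^2\,\vp^2}.$$
Our assumption on the coupling involves only the points of $\M$:
\begin{itemize}
\item[$(B)$] either $k=1$ and $m<\min\{e_1,e_2\}$ on $\M$, or $k=2$ and $\beta<\min\{\beta_1,\beta_2\}$ on $\M$.
\end{itemize}

\begin{proposition}\label{prop}
Assume $(V_1)$, $(V_3)$ and $(V_4)$. Then $m$ is positive and continuous on $\overline\Lambda$. If $(B)$ holds and $P\in\M$, the set $\cS(P)$ of positive radial solutions of \eqref{lim} with energy $m(P)$ is nonempty, and no solution with two nonzero components has smaller energy. For $k=1$, condition $(B)$ holds if $\beta>\max\{\beta_1,\beta_2\}$ on $\M$, and in particular if
$$\beta>\beta_0:=\max\{\mu_1,\mu_2\}\cdot\max_{\overline\Lambda}\max\{a/b,\,b/a\}.$$
\end{proposition}

\begin{remark}
The range $\beta>\beta_0$ is that of \cite{CZ}, and the case $k=2$ is the regime of \cite{IT}. If $a=b$ on $\Lambda$, then $\beta_i=\mu_i$, so $(B)$ covers every $\beta>0$ outside the closed interval between $\mu_1$ and $\mu_2$. For $\beta$ in that interval and $\mu_1\ne\mu_2$, problem \eqref{lim} has no positive solution \cite{S}.
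\end{remark}

The condition which replaces $(V_2)$ is the following.
\begin{itemize}
\item[$(V_\infty)$] There are $\la,R>0$ and positive functions $U_1,U_2$ on $\{|x|>R\}$, tending to $0$ at infinity, such that $-\Delta U_i+\la a_iU_i\ge(U_1^2+U_2^2)U_i$ for $i=1,2$.
\end{itemize}
It does not involve $\mu_1,\mu_2,\beta$, nor the values of $a,b$ on any bounded set. Our first main result is this.

\begin{theorem}\label{th1}
Let $N\in\{2,3\}$ and assume $(V_1)$, $(V_3)$, $(V_4)$ and $(B)$. The following are equivalent:
\begin{itemize}
\item[(a)] $(V_\infty)$ holds;
\item[(b)] \eqref{sys} has a positive solution for some $\e>0$;
\item[(c)] \eqref{sys} has a positive solution $(u_\e,v_\e)$ for all small $\e>0$.
\end{itemize}
Given $U_1,U_2$ as in $(V_\infty)$, the solutions in {\rm(c)} can be chosen so that, for any maximum points $x_\e$ of $u_\e+v_\e$:
\begin{itemize}
\item[(i)] $\dist(x_\e,\M)\to0$ as $\e\to0$.
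\item[(ii)] Every sequence $\e\to0$ has a subsequence along which $x_\e\to P\in\M$ and $(u_\e,v_\e)(x_\e+\e\,\cdot)$ converges to an element of $\cS(P)$, uniformly in $\R^N$ and with gradients converging in $L^2(\R^N)$.
\item[(iii)] There are $c,C,R'>0$, independent of $\e$, such that
$$(u_\e+v_\e)(x)\le C\exp\Big(-\frac c\e\,\frac{|x-x_\e|}{1+|x-x_\e|}\Big)\quad\text{in }\R^N,$$
and $u_\e\le Ce^{-c/\e}U_1$, $v_\e\le Ce^{-c/\e}U_2$ for $|x|\ge R'$.
\end{itemize}
\end{theorem}

The second main result makes $(V_\infty)$ explicit in $\R^3$, in the class of potentials where the borderline of $(V_2)$ lies. For continuous $V\ge0$ on $\R^3$ put
$$I_V(r)=\frac1{4\pi}\int_{|x|<r}\frac{V(x)}{|x|}\,dx,$$
and consider the averaged condition
\begin{itemize}
\item[$(V_2^*)$] $\displaystyle\liminf_{r\to\infty}\frac{I_a(r)}{\log\log r}>0$ \ and \ $\displaystyle\liminf_{r\to\infty}\frac{I_b(r)}{\log\log r}>0$.
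\end{itemize}

\begin{theorem}\label{th2}
Let $N=3$ and assume $(V_1)$.
\begin{itemize}
\item[(i)] $(V_\infty)$ implies $(V_2^*)$. If \eqref{sys} has a positive solution for some $\e>0$, then $\min\{I_a(r),I_b(r)\}\ge\frac{\e^2}2\log\log r-O(1)$ as $r\to\infty$.
\item[(ii)] Suppose that $a\ge\tilde a\ge0$ and $b\ge\tilde b\ge0$, where $\tilde a,\tilde b$ are continuous, are $o(|x|^{-2})$ at infinity and satisfy $(V_2^*)$. Then $(V_\infty)$ holds. Thus, for $a,b=o(|x|^{-2})$, conditions $(V_\infty)$ and $(V_2^*)$ are equivalent.
\item[(iii)] In the situation of {\rm(ii)}, assume also $(V_3)$, $(V_4)$ and $(B)$. The solutions in Theorem \ref{th1} can be chosen so that for every $\al>0$ there are $\e_\al,c,C>0$ with
\begin{equation}\label{dec}
(u_\e+v_\e)(x)\le \frac{C\exp\big(-\frac c\e\frac{|x-x_\e|}{1+|x-x_\e|}\big)}{(1+|x-x_\e|)\,(\log(2+|x-x_\e|))^{\al}},\qquad x\in\R^3,\ \e<\e_\al .
\end{equation}
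If $a,b=o(|x|^{-2})$, then for each fixed small $\e$ they also satisfy
\begin{equation}\label{rate}
\lim_{|x|\to\infty}\frac{\log(|x|u_\e(x))}{I_a(|x|)}=\lim_{|x|\to\infty}\frac{\log(|x|v_\e(x))}{I_b(|x|)}=-\frac1{\e^2}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Under $(V_2)$ we may take $\tilde a=\tilde b=c|x|^{-2}(\log|x|)^{-1}$ near infinity, so Theorems \ref{th1} and \ref{th2} contain \cite[Theorem 1.1]{CZ}. By \eqref{rate}, the range of $\e$ in \eqref{dec} must in general depend on $\al$. The theorems also apply when each potential has, for large $|x|$, one of the forms
$$\frac{f(x/|x|)}{|x|^2\log|x|}\quad(0\le f\in C(S^2),\ f\not\equiv0),\qquad\frac{(\sin\log\log|x|)^+}{|x|^2\log|x|}.$$
The first may vanish outside an arbitrarily thin cone. The second vanishes on annuli $r_n<|x|<r_n^{20}$ with $r_n\to\infty$. In particular, $ab$ may have compact support.
\end{remark}

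For larger potentials the shape of the support matters, and $o(|x|^{-2})$ cannot be replaced by $O(|x|^{-2})$ in Theorem \ref{th2}(ii); see Remark \ref{ex}. We can still test $(V_\infty)$ by two uncoupled linear problems. For continuous $V\ge0$, let $h_V$ be the minimal positive solution of
$$-\Delta h+Vh=0\ \text{ for }|x|>1,\qquad h=1\ \text{ for }|x|=1,$$
that is, the limit as $T\to\infty$ of the solutions in $1<|x|<T$ which vanish on $|x|=T$. For $\al\ge0$ put
$$\om_\al(x)=|x|^{-1-\al}\quad(N=2),\qquad\om_\al(x)=|x|^{-1}(\log|x|)^{-\frac12-\al}\quad(N=3).$$

\begin{theorem}\label{th3}
Let $N\in\{2,3\}$ and assume $(V_1)$.
\begin{itemize}
\item[(i)] If $(V_\infty)$ holds, then $h_{\la a}+h_{\la b}=O(\om_0)$ at infinity for some $\la>0$.
\item[(ii)] If $h_{\la a}+h_{\la b}=O(\om_\al)$ for some $\la,\al>0$, then $(V_\infty)$ holds with $U_1,U_2=O(\om_{\al/2})$.
\item[(iii)] If $N=3$ and $a,b=O(|x|^{-2})$, then $(V_\infty)$ holds if and only if
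$$\int_{|x|>1}\frac{h_{\la a}^2+h_{\la b}^2}{|x|}\,dx<\infty\quad\text{for some }\la>0 .$$
\end{itemize}
\end{theorem}

Parts (i) and (ii) hold for arbitrary potentials, but they leave a borderline which we resolve by a linear test only in the situation of (iii). Theorem \ref{th1} has no such gap.

For the scalar equation $-\e^2\Delta u+Vu=u^p$, Moroz and Van Schaftingen \cite{MVS} showed that no condition at infinity is needed if $\frac N{N-2}<p<\frac{N+2}{N-2}$. For $p\le\frac N{N-2}$ and rapidly decaying $V$ there are no positive solutions; see \cite{KLS,MVS}. The cubic problem in $\R^3$ has exactly $p=\frac N{N-2}$. There Bae and Byeon \cite{BB} proved existence under the scalar form of $(V_2)$, and nonexistence if $V(x)|x|^2\log|x|\to0$. Pointwise thresholds for fractional equations are given in \cite{DPY}. We are not aware of an averaged criterion such as $(V_2^*)$ even for one equation.

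The proof of Theorem \ref{th1} uses the penalization of del Pino and Felmer \cite{DF}, with a Hardy weight as in \cite{MVS,CZ}; a penalization adapted to a barrier appears in \cite{MVS2}. Since we have no pointwise information on $a$ and $b$, we take both the weight and the barrier from the supersolution in $(V_\infty)$. As in \cite{BJ,IT}, we work near a set of approximate solutions. Instead of a deformation argument, we minimize under Nehari constraints relaxed to inequalities (compare \cite{S} for the limit problem), which handles both coupling regimes at once. In Section 4, the substitution in Lemma \ref{nec} is of the type used by Brezis and Cabr\'e \cite{BC}, and geometric means of supersolutions are a standard tool of criticality theory \cite{DFP}. Theorem \ref{th3}(iii) is in the spirit of the Green function criteria of \cite{GSV}. The main step towards Theorem \ref{th2} is Lemma \ref{upper}, where a corrector allows us to replace a nonradial potential by its spherical mean.

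Section 2 proves Proposition \ref{prop}, Section 3 proves Theorem \ref{th1}, and Section 4 proves Theorems \ref{th2} and \ref{th3}. We write $B_r=B(0,r)$, $E_r=\{|x|>r\}$, and $|\cdot|_p$ for the norm of $L^p(\R^N)$. Solutions and supersolutions belong to $W^{2,p}_{loc}$ for all $p<\infty$, and differential inequalities hold almost everywhere. The letters $c,C$ stand for positive constants which may change from line to line.

\section{The constant coefficient problem}

For $k=1$ put $\pi_1w=w$. For $k=2$ put $\pi_1w=(w_1,0)$ and $\pi_2w=(0,w_2)$. For $w\in H_k$ define the symmetric $k\times k$ matrix $A=A(w)$ by
$$At\cdot t=4\int F\Big(\sum_j\sqrt{t_j}\,\pi_jw\Big),\qquad t\in[0,\infty)^k .$$
It is positive definite; for $k=2$ this follows from $\beta^2<\mu_1\mu_2$ and the Cauchy--Schwarz inequality. With $\mathbf 1=(1,\dots,1)\in\R^k$ we have
\begin{gather}
\Psi_P(w)=\max_{t\in[0,\infty)^k}\Big(\frac12\sum_jt_j\|\pi_jw\|_P^2-\frac14At\cdot t\Big),\label{psi}\\
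\cN_{P,j}(w):=L_P'(w)\pi_jw=\|\pi_jw\|_P^2-(A\mathbf 1)_j.\label{NP}
\end{gather}
By strict concavity the maximum in \eqref{psi} is attained at a single point $t(w)$. Put $\hat w=\sum_j\sqrt{t_j(w)}\,\pi_jw$. Since the maximum point is unique and locally bounded in $w$, the directional derivatives of $\Psi_P$ are obtained by differentiating with $t=t(w)$ frozen. Hence
\begin{equation}\label{env}
\text{if $w$ minimizes $\Psi_P$ on $H_k$ and $t_j(w)>0$, then $L_P'(\hat w)\circ\pi_j=0$.}
\end{equation}

\begin{lemma}\label{relax}
Let $P\in\overline\Lambda$, $w\in H_k$ and $\cN_{P,j}(w)\le0$ for all $j$. Then $\int F(w)\ge m(P)$. If equality holds, then $w$ solves \eqref{lim} and $L_P(w)=m(P)$.
\end{lemma}

\begin{proof}
For $t=t(w)$, \eqref{psi} and \eqref{NP} give
$$m(P)\le\Psi_P(w)\le\frac12A\mathbf 1\cdot t-\frac14At\cdot t=\int F(w)-\frac14A(t-\mathbf 1)\cdot(t-\mathbf 1).$$
If $\int F(w)=m(P)$, then $t=\mathbf 1$ and $w$ minimizes $\Psi_P$, so $L_P'(w)=0$ by \eqref{env}. Finally, every solution satisfies $L_P(w)=\int F(w)=\frac14\|w\|_P^2$.
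\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
The Sobolev inequality gives $\Psi_P(w)\ge\max_tL_P(tw)\ge c>0$. If $\eta>0$ and $a_i(P')\le(1+\eta)a_i(P)$ for $i=1,2$, then $\Psi_{P'}\le(1+\eta)^2\Psi_P$ by \eqref{psi}. So $m$ is positive and continuous, and $\M$ is nonempty and compact by $(V_4)$.

Assume $(B)$, let $P\in\M$ and take a minimizing sequence $w^n$ for $\Psi_P$. Schwarz symmetrization of the two components does not increase $\|\pi_jw\|_P$ and does not decrease the entries of $A(w)$. We may therefore assume that $w^n$ is nonnegative and radial and, by homogeneity, that $|\pi_jw^n|_4=1$. Since $\Psi_P(w)\ge\|\pi_jw\|_P^4/(4A_{jj})$, the sequence is bounded. Radial $H^1$ functions embed compactly in $L^4$, so a weak limit $w$ lies in $H_k$ and minimizes $\Psi_P$. Moreover $L_P(\hat w)=m(P)>0$.

If $k=1$, then $\hat w$ is a solution by \eqref{env}, and neither component vanishes because $m(P)<e_i(P)$. Let $k=2$ and suppose that $t_2(w)=0$. Then $\hat w=(Q_{1,P},0)$ by \eqref{env}. Maximality in $t_2$ gives
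$$\int|\nabla w_2|^2+b(P)w_2^2\le\beta\int Q_{1,P}^2w_2^2,$$
contrary to $\beta<\beta_1(P)$. So $t_2(w)>0$, likewise $t_1(w)>0$, and $\hat w$ is a solution. In both cases $\hat w\in\cS(P)$ by the strong maximum principle. Its minimality follows from Lemma \ref{relax}.

Finally let $k=1$. As $\tau\to0$,
$$\Psi_P(Q_{1,P},\tau\vp)=e_1(P)+\frac{\tau^2}2\int\big(|\nabla\vp|^2+b(P)\vp^2-\beta Q_{1,P}^2\vp^2\big)+O(\tau^4).$$
Thus $\beta>\beta_1(P)$ implies $m(P)<e_1(P)$, and similarly for the second index. The test function $Q_{i,P}$ gives $\beta_i(P)\le\mu_i\max\{1,a_{3-i}(P)/a_i(P)\}\le\beta_0$.
\end{proof}

We shall use the symmetry theorem of Busca and Sirakov \cite{BS}: for $\beta>0$, the two components of a positive solution of \eqref{lim} are radially symmetric and strictly decreasing about a common point. Put
$$\cS=\{(P,W):P\in\M,\ W\in\cS(P)\}.$$

\begin{lemma}\label{compact}
Under $(B)$, the set $\cS$ is compact in $\R^N\times(H\cap L^\infty)$.
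\end{lemma}

\begin{proof}
Let $(P_n,W^n)\in\cS$. Since $\|W^n\|_{P_n}^2=4m_0$, along a subsequence $P_n\to P\in\M$ and $W^n\to W$ weakly in $H$ and strongly in $L^4$. The limit is a nonnegative radial solution with $\int F(W)=m_0$. Hence $\|W\|_P^2=4m_0$, and the convergence is strong in $H$. By local elliptic estimates it is also uniform.

It remains to exclude, say, $W=(Q_{1,P},0)$. For $k=1$ this follows from $m_0<e_1(P)$. For $k=2$, the functions $\vp_n=W^n_2/|W^n_2|_4$ satisfy
$$\int|\nabla\vp_n|^2+b(P_n)\vp_n^2=\mu_2|W_2^n|_4^2+\beta\int(W^n_1)^2\vp_n^2.$$
They are radial and bounded in $H^1$. A weak limit $\vp$ has $|\vp|_4=1$ and $\int|\nabla\vp|^2+b(P)\vp^2\le\beta\int Q_{1,P}^2\vp^2$, which contradicts $(B)$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Clearly (c) implies (b). A small multiple of a positive solution satisfies $(V_\infty)$ with $\la=\e^{-2}$, so (b) implies (a). For the rest of this section we assume $(V_\infty)$ and construct the solutions.

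Write $O^s=\{x:\dist(x,O)<s\}$, and $D_\e=\{x:\e x\in D\}$ for $D\subset\R^N$. Fix $\delta,a_*>0$ such that $a,b\ge a_*$ on $O^{3\delta}$, and put $\Omega=O^\delta$. We enlarge $R$ so that $O^{3\delta}\subset B_R$. The first step is to extend the supersolution to the whole space.

\begin{lemma}\label{Z}
There are positive functions $Z_1,Z_2$ on $\R^N$ with $Z_i\le CU_i$ in $E_{R+3}$ and
\begin{equation}\label{Zeq}
-\Delta Z_i+\la a_iZ_i\ge qZ_i\quad\text{in }\R^N,\qquad q:=Z_1^2+Z_2^2 .
\end{equation}
If $\e^2\la\le1$, then every compactly supported $\vp\in H^1(\R^N)$ satisfies
\begin{equation}\label{hardy}
\e^2\int q(\e x)\vp^2\le\int|\nabla\vp|^2+a_i(\e x)\vp^2,\qquad i=1,2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal L_i=-\Delta+\la a_i$. The solutions in $H^1_0(B_T)$ of $\mathcal L_iY=1_{B_{R+3}}$ are positive and increase with $T$. Since $a_i\ge a_*$ on $O$, the Poincar\'e inequality gives $\int_{B_\rho}\vp^2\le C_\rho\int(|\nabla\vp|^2+\la a_i\vp^2)$ for every $\rho\ge R$. So these solutions are bounded in $H^1_{loc}$, and therefore locally uniformly. By the maximum principle they are at most $CU_i$ in $E_{R+3}$. Their limit $Y_i>0$ satisfies the same bound and $\mathcal L_iY_i=1_{B_{R+3}}$ in $\R^N$.

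Let $0\le\zeta\le1$ be smooth, with $\zeta=0$ in $B_{R+1}$ and $\zeta=1$ in $E_{R+2}$. For large $M$, the function $\tilde Z_i=\zeta U_i+MY_i$ satisfies $\mathcal L_i\tilde Z_i\ge1$ in $B_{R+3}$. In $E_{R+3}$ it satisfies $\mathcal L_i\tilde Z_i\ge(U_1^2+U_2^2)U_i$ and $\tilde Z_i\le CU_i$. Hence $\mathcal L_i\tilde Z_i\ge c(\tilde Z_1^2+\tilde Z_2^2)\tilde Z_i$ in $\R^N$, and we take $Z_i=\sqrt c\,\tilde Z_i$.

Testing \eqref{Zeq} with $\vp^2/Z_i$ gives $\int q\vp^2\le\int|\nabla\vp|^2+\la a_i\vp^2$. Rescaling yields \eqref{hardy}.
\end{proof}

The weight $q$ need not give a compact embedding, so we work on balls, with estimates independent of the radius. For $T\ge R$ let $X=H^1_0(B_{T/\e})^2$, with functions extended by zero and with the norm
$$\|w\|_\e^2=\sum_i\int|\nabla w_i|^2+a_i(\e x)w_i^2 .$$
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $s\in\R^2$ define
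$$G(x,s)=\begin{cases}F(s),&x\in\Omega_\e,\\ F(s)\,\chi\big(|s|^2/(\e^3q(\e x))\big),&x\notin\Omega_\e.\end{cases}$$
This function is smooth in $s$ and even in each $s_i$. Its derivatives with respect to $s$ satisfy
\begin{align}
|\partial_iG|&\le C|s|^2|s_i|,&|D^2G|&\le C|s|^2&&\text{for all }x,\label{G1}\\
|\partial_iG|&\le C\e^3q(\e x)|s_i|,&|D^2G|&\le C\e^3q(\e x)&&\text{for }x\notin\Omega_\e.\label{G2}
\end{align}
By \eqref{hardy} and \eqref{G2}, for $w\in X$,
\begin{equation}\label{tail}
\int_{\R^N\setminus\Omega_\e}|G(x,w)|+|\nabla G(x,w)||w|+|D^2G(x,w)||w|^2\le C\e\|w\|_\e^2 .
\end{equation}
We introduce the $C^1$ functionals
\begin{gather*}
J(w)=\frac12\|w\|_\e^2-\int G(x,w),\qquad\cN_j(w)=J'(w)\pi_jw\quad(1\le j\le k),\\
\cE(w)=J(w)-\frac12\sum_j\cN_j(w)=\int\frac12\nabla G(x,w)\cdot w-G(x,w).
\end{gather*}
On $\Omega_\e$ the last integrand equals $F(w)$. The distance to the approximate solutions is measured by
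$$d_\e(w)=\min\Big\{\big\|(|w_1|,|w_2|)-W(\cdot-y)\big\|_{L^4(\Omega_\e)}:(P,W)\in\cS,\ \e y\in\overline O\Big\}.$$
Let $\mu=\max\{\mu_1,\mu_2,\beta\}$, and let $S_*>0$ satisfy $S_*|\vp|_4^2\le\int|\nabla\vp|^2+a_*\vp^2$ on $H^1(\R^N)$. By Lemma \ref{compact} we can fix $d_0>0$ with
\begin{equation}\label{d0}
4\mu d_0^2<S_*,\qquad d_0<|W_i|_4\quad\text{for all }(P,W)\in\cS,\ i=1,2.
\end{equation}
Set
$$\cA=\{w\in X:\ d_\e(w)\le d_0,\ \ \cN_j(w)\le0\text{ for }1\le j\le k\}.$$

\begin{lemma}\label{min}
For small $\e$ and all $T\ge R$, the functional $\cE$ attains its minimum on $\cA$ at some $w_{\e,T}$ with nonnegative components. Moreover $\|w_{\e,T}\|_\e\le C$ and $\limsup_{\e\to0}\sup_{T\ge R}\cE(w_{\e,T})\le m_0$.
\end{lemma}

\begin{proof}
Take $(P,W)\in\cS$, a function $\phi\in C_c^\infty(O)$ equal to $1$ near $P$, and $0<\tau<d_0/|W|_4$. For $w=(1+\tau)\phi(\e x)W(x-P/\e)$ we have, as $\e\to0$ and independently of $T$,
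$$\cN_j(w)\to\big((1+\tau)^2-(1+\tau)^4\big)\|\pi_jW\|_P^2<0,\qquad\cE(w)\to(1+\tau)^4m_0,$$
and $\limsup d_\e(w)\le\tau|W|_4$. So $\cA\neq\emptyset$ for small $\e$, and the energy bound follows by letting $\tau\to0$.

For $w\in\cA$, the constraints and \eqref{tail} give
$$\|w\|_\e^2\le4\int_{\Omega_\e}F(w)+C\e\|w\|_\e^2\le C+C\e\|w\|_\e^2 .$$
Thus $\cA$ is uniformly bounded. Since $X$ embeds compactly in $L^4$, the set $\cA$ is weakly closed and $\cE$ is weakly continuous on it. So a minimizer exists. Replacing each component by its absolute value changes none of $\cE$, $\cN_j$, $d_\e$.
\end{proof}

\begin{lemma}\label{conc}
Let $\e_n\to0$, $T_n\ge R$ and $w^n=w_{\e_n,T_n}$. Along a subsequence there are $(P,W)\in\cS$ and $y_n\in\R^N$ with $\e_ny_n\to P$ such that
\begin{gather}
\big|1_{\Omega_{\e_n}}w^n-W(\cdot-y_n)\big|_4\to0,\quad\cN_j(w^n)\to0,\quad\|\pi_jw^n\|_{\e_n}\to\|\pi_jW\|_P,\label{c1}\\
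\|w^n-W(\cdot-y_n)\|_{H^1(O^{3\delta}_{\e_n})}\to0.\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
Let $y_n$ and $W^n$ realize $d_{\e_n}(w^n)$. We may assume that $\e_ny_n\to P\in\overline O$ and $W^n\to W^*$ in $H$, where $W^*\in\cS(P^*)$ for some $P^*\in\M$. The sets $\Omega_n=\Omega_{\e_n}-y_n$ contain $B_{\delta/\e_n}$.

Take $\theta\in C_c^\infty(O^{2\delta})$ with $0\le\theta\le1$ and $\theta=1$ on $\Omega$. Take bounded continuous functions $\hat a_i\ge a_*$ equal to $a_i$ on $O^{2\delta}$. Put
$$z^n(x)=\theta(\e_n(x+y_n))\,w^n(x+y_n),\qquad\|z\|_n^2=\sum_i\int|\nabla z_i|^2+\hat a_i(\e_n(x+y_n))z_i^2 .$$
Since $w^n$ is bounded in $H^1(O^{2\delta}_{\e_n})$, we have $\|\pi_jz^n\|_n^2\le\|\pi_jw^n\|_{\e_n}^2+C\e_n$. So we may assume that $z^n\to W$ weakly in $H$ and almost everywhere. Fatou's lemma gives $|W-W^*|_4\le d_0$. By \eqref{d0}, both components of $W$ are nonzero.

Let $r^n=z^n-W$ and $\rho^n=1_{\Omega_n}r^n$. Then $|\rho^n|_4\le2d_0+o(1)$, and
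$$\|\pi_jz^n\|_n^2=\|\pi_jW\|_P^2+\|\pi_jr^n\|_n^2+o(1).$$
We apply the Brezis--Lieb lemma \cite{BL} to the quartic terms on $\Omega_n$ and use \eqref{tail} outside. This gives
\begin{align}
\cN_j(w^n)&\ge\cN_{P,j}(W)+\|\pi_jr^n\|_n^2-\int\nabla F(\rho^n)\cdot\pi_j\rho^n+o(1),\label{split1}\\
\cE(w^n)&=\int F(W)+\int F(\rho^n)+o(1).\label{split2}
\end{align}
For $i=1,2$ and large $n$, \eqref{d0} yields
$$\int\partial_iF(\rho^n)\rho^n_i\le\mu|\rho^n|_4^2|r^n_i|_4^2\le S_*|r^n_i|_4^2 .$$
Hence \eqref{split1} implies
\begin{equation}\label{Nle}
\cN_{P,j}(W)\le\liminf_{n\to\infty}\cN_j(w^n)\le\limsup_{n\to\infty}\cN_j(w^n)\le0 .
\end{equation}
By Lemma \ref{relax}, $\int F(W)\ge m(P)\ge m_0$. Comparing with \eqref{split2} and Lemma \ref{min}, we find that $\int F(W)=m(P)=m_0$ and $|\rho^n|_4\to0$. So $P\in\M$ by $(V_4)$, and $W$ is a positive solution of \eqref{lim} with energy $m_0$. After adding a fixed vector to $y_n$, we have $W\in\cS(P)$.

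Since $\cN_{P,j}(W)=0$, \eqref{Nle} gives $\cN_j(w^n)\to0$. The nonlinear term in $\cN_j(w^n)$ converges to $\int\nabla F(W)\cdot\pi_jW=\|\pi_jW\|_P^2$. This proves \eqref{c1}.

Finally, the vector functions $(\nabla w^n_i,\sqrt{a_i(\e_n\cdot)}\,w^n_i)_{i=1,2}$, translated by $y_n$, converge weakly in $L^2(\R^N)$ to $(\nabla W_i,\sqrt{a_i(P)}\,W_i)_{i=1,2}$. By \eqref{c1} their norms converge, so they converge strongly. Since $a_*\le a_i\le C$ on $O^{3\delta}$, this gives \eqref{c2}.
\end{proof}

\begin{lemma}\label{crit}
For small $\e$ and all $T\ge R$, we have $J'(w_{\e,T})=0$.
\end{lemma}

\begin{proof}
It suffices to prove this for large $n$ along any subsequence as in Lemma \ref{conc}. There $\e_ny_n\in O$ for large $n$, so $d_{\e_n}(w^n)\to0$. Thus $w^n$ is a local minimizer of $\cE$ under the constraints $\cN_j\le0$ alone. By \eqref{tail} and \eqref{c1},
\begin{align*}
\cN_j'(w^n)\pi_lw^n&=\delta_{jl}\big(\|\pi_jw^n\|_{\e_n}^2+\cN_j(w^n)\big)-\int D^2G(x,w^n)[\pi_jw^n,\pi_lw^n]\\
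&\to\cN_{P,j}'(W)\pi_lW=-2A_{jl}(W).
\end{align*}
The limit matrix is invertible, so the $\cN_j'(w^n)$ are linearly independent for large $n$. The Karush--Kuhn--Tucker theorem provides $\nu^n_j\ge0$ with
$$\cE'(w^n)+\sum_j\nu_j^n\cN_j'(w^n)=0,\qquad\nu^n_j\,\cN_j(w^n)=0 .$$
The first equation reads $J'(w^n)+\sum_j(\nu^n_j-\frac12)\cN_j'(w^n)=0$. Testing it with $\pi_lw^n$, we get
\begin{equation}\label{mult}
\cN_l(w^n)+\sum_j\Big(\nu_j^n-\frac12\Big)\cN_j'(w^n)\pi_lw^n=0,\qquad1\le l\le k .
\end{equation}
Since $\cN_l(w^n)\to0$, it follows that $\nu^n_j\to\frac12$. So for large $n$ all multipliers are positive, and hence all $\cN_j(w^n)$ vanish. Then \eqref{mult} gives $\nu_j^n=\frac12$, that is, $J'(w^n)=0$.
\end{proof}

Since the sequence in Lemma \ref{conc} is arbitrary, we can choose for each $(\e,T)$ a point $y$ and a pair $(P,W)\in\cS$ such that $w=w_{\e,T}$ satisfies
\begin{equation}\label{unif}
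|\e y-P|+\|w-W(\cdot-y)\|_{H^1(O_\e^{3\delta})}+\big|\|w\|_\e^2-4m_0\big|\to0
\end{equation}
as $\e\to0$, uniformly in $T\ge R$. We now remove the penalization.

\begin{lemma}\label{decay}
There are $c,C>0$ such that, for small $\e$ and all $T\ge R$,
\begin{align}
|w(x)|&\le C\exp\big(-c\min\{|x-y|,\delta/\e\}\big),&&x\in\overline{\Omega_\e},\label{in}\\
w_i(x)&\le Ce^{-c/\e}Z_i(\e x),&&x\notin\Omega_\e.\label{out}
\end{align}
Moreover $|w-W(\cdot-y)|_\infty\to0$ as $\e\to0$, uniformly in $T$, and
\begin{equation}\label{resc}
-\Delta w_i+a_i(\e x)w_i=\partial_iF(w)\quad\text{in }B_{T/\e}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{crit} and \eqref{G1}, $|\Delta w|\le C(|w|+|w|^3)$ in $O^{3\delta}_\e$. For $x\in O_\e^{2\delta}$, the function $w$ is uniformly bounded in $L^6(B(x,2))$. It is therefore uniformly bounded in $W^{2,2}(B(x,1))\subset C^{0,1/2}(\overline{B(x,1)})$. The same holds for $W$, so \eqref{unif} gives
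\begin{equation}\label{sup}
\sup_{O^{2\delta}_\e}|w-W(\cdot-y)|\to0\quad\text{uniformly in }T.
\end{equation}
By Lemma \ref{compact}, the profiles $W$ tend to $0$ at infinity uniformly. Put $\kappa^2=a_*/2$ and $s=w_1+w_2$. By \eqref{G1} and \eqref{sup}, there is a fixed $\rho>0$ such that
$$s\le C\ \text{ in }O_\e^{2\delta},\qquad-\Delta s+\kappa^2s\le0\ \text{ in }O^{2\delta}_\e\setminus B(y,\rho).$$
Let $x\in\overline{\Omega_\e}$ with $|x-y|>\rho$, and let $r=\min\{|x-y|-\rho,\delta/\e\}$. On $B(x,r)$ we compare $s$ with the function
$$x'\mapsto \frac{C\sum_{l=1}^N\cosh(\kappa(x_l'-x_l))}{\cosh(\kappa r/\sqrt N)}.$$
This gives $s(x)\le Ce^{-\kappa r/\sqrt N}$, and \eqref{in} follows.

For small $\e$ we have $\e y\in O$, so $|x-y|\ge\delta/\e$ on $\partial\Omega_\e$. Hence $w_i<MZ_i(\e\,\cdot)$ on $\partial\Omega_\e$, with $M=Ce^{-c/\e}$. Let $\vp=(w_i-MZ_i(\e\,\cdot))^+$ outside $\Omega_\e$ and $\vp=0$ in $\Omega_\e$. Then $\vp\in H^1_0(B_{T/\e})$. By \eqref{G2} and \eqref{Zeq}, for small $\e$ the function $w_i$ is a subsolution and $Z_i(\e\,\cdot)$ is a supersolution of $-\Delta+a_i(\e x)-\frac12\e^2q(\e x)$ in $B_{T/\e}\setminus\overline{\Omega_\e}$. Therefore
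$$\int|\nabla\vp|^2+a_i(\e x)\vp^2\le\frac{\e^2}2\int q(\e x)\vp^2,$$
and \eqref{hardy} forces $\vp=0$. This is \eqref{out}. Together with \eqref{sup} and the boundedness of $Z_i$, it gives the uniform convergence in $\R^N$.

It also gives $|w|^2\le M^2q(\e x)<\e^3q(\e x)$ outside $\Omega_\e$ for small $\e$. So $\nabla G(x,w)=\nabla F(w)$ everywhere, which proves \eqref{resc}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{th1}]
Fix a small $\e$. By Lemma \ref{decay}, elliptic estimates and Lemma \ref{compact}, there is a sequence $T\to\infty$ along which $w_{\e,T}\to w_\e$ in $C^1_{loc}$, $y\to y_\e$ and $(P,W)\to(P_\e,W_\e)\in\cS$. The limit $w_\e$ is nonnegative and solves \eqref{resc} in $\R^N$. It satisfies \eqref{in} and \eqref{out}, so it tends to $0$ at infinity. Moreover, as $\e\to0$,
\begin{equation}\label{fin}
|\e y_\e-P_\e|+|w_\e-W_\e(\cdot-y_\e)|_\infty\to0,\qquad\|w_\e\|_\e^2\le4m_0+o(1).
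\end{equation}
Both components of $w_\e$ are thus nonzero for small $\e$, and they are positive by the strong maximum principle. So $(u_\e,v_\e)=w_\e(\cdot/\e)$ is a positive solution of \eqref{sys}.

Along a subsequence $(P_\e,W_\e)\to(P,W)\in\cS$. The origin is the only maximum point of $W_1+W_2$, so \eqref{fin} gives $x_\e/\e-y_\e\to0$. This proves (i) and the uniform convergence in (ii). Since $4m_0=\|W\|_P^2$, the gradients converge in $L^2$ by the argument at the end of Lemma \ref{conc}. Finally, (iii) follows from \eqref{in}, \eqref{out} and Lemma \ref{Z}.
\end{proof}

\section{Proofs of Theorems \ref{th2} and \ref{th3}}

In this section $V\ge0$ is continuous on $\R^N$ and $\mathcal L=-\Delta+V$. By the maximum principle, $h_V$ decreases when $V$ increases, and $h_V\le|x|^{2-N}$. Also,
\begin{equation}\label{minimal}
\text{if $u>0$ and $\mathcal Lu\ge0$ near infinity, then $h_V=O(u)$.}
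\end{equation}

\begin{lemma}\label{nec}
Suppose that $u>0$ and $\mathcal Lu\ge u^3$ near infinity. Then $h_V=O(\om_0)$. Moreover there are $R\ge4$, $c>0$ and a function $\psi_-$ with $0\le\psi_-\le h_V$ and $\mathcal L\psi_-\ge ch_V^3$ in $E_R$.
\end{lemma}

\begin{proof}
Write $h=h_V$. By \eqref{minimal}, there are $R\ge4$ and $\kappa>0$ such that $\mathcal Lu\ge u^3$ and $z:=u/(\kappa h)\ge1$ in $E_{R-1}$. Since $\mathcal Lh=0$, for $\Phi\in C^2$ we have
$$\mathcal L(h\Phi(z))=\Phi'(z)\mathcal L(hz)-h\Phi''(z)|\nabla z|^2 .$$
Now $\mathcal L(hz)\ge\kappa^2h^3z^3$, so the choice $\Phi(z)=z^{-2}$ gives $\mathcal L(hz^{-2})\le-2\kappa^2h^3$. Put $\psi_\pm=h(1\pm z^{-2})$. Then $\psi_-$ has the stated properties. Also $h\le\psi_+\le2h$ and
$$\Delta\psi_+\ge V\psi_++2\kappa^2h^3\ge\frac{\kappa^2}4\psi_+^3 .$$
The potential no longer appears in this inequality. Comparison on $B(x,\rho)$, $\rho=|x|/2$, with the Keller--Osserman barrier $C\rho/(\rho^2-|\cdot-x|^2)$ gives $\psi_+(x)\le C/|x|$. This is the claim for $N=2$.

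For $N=3$ and $|x|\ge e$,
$$\Delta\om_0=|x|^{-3}\Big(\frac12(\log|x|)^{-3/2}+\frac34(\log|x|)^{-5/2}\Big)\le2\om_0^3 .$$
So for large $M$ we have $\Delta(M\om_0)\le\frac{\kappa^2}4(M\om_0)^3$ in $E_R$ and $M\om_0\ge\psi_+$ on $\partial E_R$. Both functions tend to $0$ at infinity, and the maximum principle gives $\psi_+\le M\om_0$.
\end{proof}

For $\al>0$ and $|x|>3$, let $g_\al=1-|x|^{-2\al}$ if $N=2$. If $N=3$, let $g_\al=|x|^{-1}(1-(\log|x|)^{-2\al})$; this barrier comes from \cite{MVS}. In both cases $g_\al$ is comparable to $|x|^{2-N}$.

\begin{lemma}\label{mean}
There is $c_\al>0$ such that, for every $V$ and $\theta\in(0,1]$, the function $\phi=h_V^{1-\theta}g_\al^\theta$ satisfies $\mathcal L\phi\ge c_\al\theta\,\om_\al^2\,\phi$ in $E_3$.
\end{lemma}

\begin{proof}
Differentiation gives $-\Delta g_\al\ge c_\al\om_\al^2g_\al$, with $c_\al=4\al^2$ for $N=2$ and $c_\al=2\al$ for $N=3$. The claim follows from the identity
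$$\frac{\Delta\phi}\phi=(1-\theta)V+\theta\frac{\Delta g_\al}{g_\al}-\theta(1-\theta)\Big|\nabla\log\frac{h_V}{g_\al}\Big|^2 .$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(i) Apply Lemma \ref{nec} with $V=\la a_i$ and $u=U_i$.

(ii) For small $\theta>0$, the functions $\phi_i=h_{\la a_i}^{1-\theta}g_{\al/2}^\theta$ are $O(\om_{\al/2})$. By Lemma \ref{mean}, the functions $U_i=\tau\phi_i$ satisfy $(V_\infty)$ when $\tau>0$ is small.

(iii) Let $V=\la a_i$, $h=h_V$ and $R\ge4$. Let $\Gamma$ be the minimal Dirichlet Green function of $\mathcal L$ in $E_R$, so that $\Gamma(x,y)\le(4\pi|x-y|)^{-1}$. Since $V=O(|x|^{-2})$, Harnack's inequality holds on dyadic annuli with a uniform constant.

On the sphere $|x|=2|y|$, therefore, $h(x)$ is comparable to $h(y)$, and $\Gamma(x,y)\le C/|y|$. If $|y|\ge2R$, we also have $\Gamma(x,y)\ge c/|y|$ there, by comparison with the Green function of $-\Delta+C|y|^{-2}$ in $\{|y|/2<|x|<4|y|\}$. Outside this sphere, $\Gamma(\cdot,y)$ and $h$ solve the same equation and tend to $0$ at infinity. So for $|x|\ge2|y|$,
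\begin{equation}\label{green}
\Gamma(x,y)\le\frac{Ch(x)}{|y|h(y)}\ \text{ if }|y|>R,\qquad\Gamma(x,y)\ge\frac{c\,h(x)}{|y|h(y)}\ \text{ if }|y|\ge2R .
\end{equation}

Suppose that $(V_\infty)$ holds, and take $R$ and $\psi_-$ from Lemma \ref{nec}. Then
$$h(x)\ge\psi_-(x)\ge c\int_{E_R}\Gamma(x,y)h(y)^3\,dy\ge c\,h(x)\int_{2R<|y|<|x|/2}\frac{h(y)^2}{|y|}\,dy .$$
Letting $|x|\to\infty$, we see that the integral in (iii) converges.

Conversely, suppose that it converges, and put $f=h_{\la a}^2+h_{\la b}^2\le2|x|^{-2}$. The function $h$ is subharmonic and tends to $0$. By the maximum principle and Harnack's inequality, $|y|h(y)\le C|x|h(x)$ for $|y|\ge|x|/2\ge2$. With \eqref{green} this gives
$$\phi_i(x):=\int_{E_R}\Gamma(x,y)f(y)h(y)\,dy\le Ch(x)\Big(\int_{E_R}\frac{f(y)}{|y|}\,dy+\int_{E_{|x|/2}}\frac{|x|\,dy}{|x-y||y|^3}\Big)\le Ch(x).$$
So $U_i=\tau(h_{\la a_i}+\phi_i)$ satisfies $-\Delta U_i+\la a_iU_i=\tau fh_{\la a_i}\ge(U_1^2+U_2^2)U_i$ for small $\tau>0$.
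\end{proof}

From now on $N=3$, and a bar denotes the mean over spheres centered at the origin. Thus $I_V(r)=\int_0^rs\overline V(s)\,ds$. The next two lemmas estimate $h_V$ from both sides in terms of $I_V$.

\begin{lemma}\label{lower}
For every $V$ there is $c>0$ such that $\max_{|x|=r}|x|h_V(x)\ge c\,e^{-I_V(2r)}$ for $r\ge2$.
\end{lemma}

\begin{proof}
Let $\ell(r)$ be the spherical mean of $\log(|x|h_V)$, and let $p=-\ell'$. We average the equation $\Delta\log h_V+|\nabla\log h_V|^2=V$ and use Jensen's inequality. The result is $p^2-p'\le\overline V$.

Let $\vp(s)=s$ on $[2,r]$ and $\vp(s)=(2r-s)^2/r$ on $[r,2r]$. Then $\vp(s)\le s$, and $p^2\vp+p\vp'\ge-\vp'^2/(4\vp)=-1/r$ on $(r,2r)$. Hence
$$I_V(2r)\ge\int_2^{2r}\overline V\vp\ge2p(2)+\int_2^{2r}(p^2\vp+p\vp')\ge2p(2)+\ell(2)-\ell(r)-1 .$$
So $\ell(r)\ge-I_V(2r)-C$, and the lemma follows.
\end{proof}

\begin{lemma}\label{upper}
Let $V=o(|x|^{-2})$ and $0<\eta<1/3$. Then $|x|h_V(x)\le C e^{-(1-3\eta)I_V(|x|)}$ for $|x|\ge1$.
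\end{lemma}

\begin{proof}
We use the coordinates $t=\log|x|$ and $\sigma=x/|x|$. The function $K=|x|^2V$ is bounded and tends to $0$ as $t\to\infty$. For any function $f$,
$$|x|^3\mathcal L(f/|x|)=\mathcal Df+Kf,\qquad\mathcal D:=-\partial_t^2+\partial_t-\Delta_\sigma .$$

We first construct a corrector. Put
$$\Theta(x,y)=\frac1{\max\{|x|,|y|\}}-\frac1{|x-y|},\qquad\xi(x)=\frac{1-\eta}{4\pi}\,|x|\int_{\R^3}\Theta(x,y)\frac{V(y)}{|y|}\,dy .$$
By Newton's theorem, $\xi/|x|$ is the Newtonian potential of $(1-\eta)(\overline V-V)/|x|$. Therefore $\mathcal D\xi=(1-\eta)(\overline K-K)$. Since $\Theta$ is homogeneous of degree $-1$,
$$|\xi(x)|+|\partial_t\xi(x)|\le C\int_{\R^3}\big(|\Theta(\sigma,y)|+|\nabla_x\Theta(\sigma,y)|\big)K(|x|y)\,\frac{dy}{|y|^3}.$$
The bracket is at most $C|y|$ for $|y|\le\frac12$ and at most $C|\sigma-y|^{-2}$ for $|y|\ge\frac12$. We bound $K$ by its maximum on each sphere and use dominated convergence. This shows that $\xi\to0$ and $\partial_t\xi\to0$ as $t\to\infty$, uniformly in $\sigma$.

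Next put
$$p(t)=(1-2\eta)\int_t^\infty e^{(1+\eta)(t-s)}\overline K(s)\,ds .$$
Then $p\ge0$, $p(t)\to0$ as $t\to\infty$, and
\begin{equation}\label{ode}
p'=(1+\eta)p-(1-2\eta)\overline K .
\end{equation}
For $f=(1+\xi)\exp(-\int_0^tp)$ we compute
\begin{align*}
e^{\int_0^tp}(\mathcal Df+Kf)&=(1+\xi)(p'-p-p^2+K)+(1-\eta)(\overline K-K)+2p\,\partial_t\xi\\
&=K(\eta+\xi)+\overline K\big(\eta-(1-2\eta)\xi\big)+p\big((1+\xi)(\eta-p)+2\partial_t\xi\big).
\end{align*}
All three terms are nonnegative for large $t$. By \eqref{minimal}, $|x|h_V\le C\exp(-\int_0^tp)$. Integrating \eqref{ode}, we find
$$\int_0^tp=\frac{1-2\eta}{1+\eta}\,I_V(e^t)+O(1),$$
and $\frac{1-2\eta}{1+\eta}\ge1-3\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
(i) If $(V_\infty)$ holds, Lemmas \ref{nec} and \ref{lower} with $V=\la a_i$ give $e^{-\la I_{a_i}(2r)}\le C(\log r)^{-1/2}$. Hence $I_{a_i}(r)\ge\frac1{2\la}\log\log r-O(1)$. A positive solution of \eqref{sys} yields $(V_\infty)$ with $\la=\e^{-2}$.

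(ii) We have $h_{\la a}\le h_{\la\tilde a}$ and $h_{\la b}\le h_{\la\tilde b}$. By Lemma \ref{upper} and $(V_2^*)$ for $\tilde a,\tilde b$, for each $\al>0$ there is $\la_\al>0$ such that
\begin{equation}\label{lal}
h_{\la_\al a}+h_{\la_\al b}=O(\om_\al).
\end{equation}
Theorem \ref{th3}(ii) with $\al=4$ gives $(V_\infty)$ with $U_1,U_2=O(\om_2)$.

(iii) Let $(w_1,w_2)=(u_\e,v_\e)$ be the solutions given by Theorem \ref{th1} for these $U_1,U_2$. Outside a fixed ball we have $w_i\le Ce^{-c/\e}\om_2$, and hence
$$-\Delta w_i+\e^{-2}a_iw_i\le C_1\om_2^2\,w_i$$
with $C_1$ independent of $\e$.

Let $0<\theta<1$, $0<\la\le\e^{-2}$ and $\phi=h_{\la a_i}^{1-\theta}g_1^\theta$. Since $\om_2=o(\om_1)$, Lemma \ref{mean} gives a radius $R_\theta$, independent of $\e$ and $\la$, with the following property. In $\overline{E_{R_\theta}}$, both $\phi$ and $g_1$ are positive supersolutions of $-\Delta+\la a_i-C_1\om_2^2$, while $w_i$ is a subsolution. In particular this operator satisfies the maximum principle on bounded annuli there. Let $M=\max_{|x|=R_\theta}w_i/\phi$. Since $w_i=o(g_1)$, we obtain $w_i\le M\phi+\tau g_1$ for every $\tau>0$. Letting $\tau\to0$, we get
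\begin{equation}\label{sharp}
|x|w_i(x)\le C(\theta,\la)\,e^{-c/\e}\big(|x|h_{\la a_i}(x)\big)^{1-\theta},\qquad|x|\ge R_\theta .
\end{equation}
For $\e^2\la_{2\al}\le1$ we take $\theta=\frac12$ and $\la=\la_{2\al}$. Then \eqref{lal} and \eqref{sharp} give \eqref{dec} for $|x|\ge R_{1/2}$. For $|x|\le R_{1/2}$ it follows from Theorem \ref{th1}(iii).

Finally let $a,b=o(|x|^{-2})$ and fix $\e$. We use \eqref{sharp} with $\la=\e^{-2}$ together with Lemma \ref{upper}, and let $\theta,\eta\to0$. Since $I_{a_i}(r)\to\infty$, this gives
$$\limsup_{|x|\to\infty}\frac{\log(|x|w_i(x))}{I_{a_i}(|x|)}\le-\e^{-2}.$$
On the other hand, $w_i\ge c_\e h_{\la a_i}$ near infinity by \eqref{minimal}. Lemma \ref{lower}, Harnack's inequality and the bound $I_{a_i}(2r)-I_{a_i}(r)=O(1)$ then give $|x|w_i(x)\ge c_\e e^{-\e^{-2}I_{a_i}(|x|)}$. This proves \eqref{rate}.
\end{proof}

\begin{remark}\label{ex}
Condition $(V_2^*)$ does not imply $(V_\infty)$ in the class $O(|x|^{-2})$. Take points $x_j$ with $|x_j|=r_j=\exp(2^j)$ and balls $D_j=B(x_j,r_j/32)$. Outside a fixed ball, let $0\le a\le|x|^{-2}$, with $a=0$ off $\bigcup_jD_j$ and $a=|x|^{-2}$ on $B(x_j,r_j/64)$. Each ball contributes at least a fixed amount to $I_a$, so $(V_2^*)$ holds with $b=a$.

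Fix any $\la>0$ and put $h=h_{\la a}$, $\rho_j=2r_{j-1}$ and $M_j=\rho_j\overline h(\rho_j)$. For large $j$, let $f_j$ be the decaying harmonic function in $E_{\rho_j}$ which equals $h$ on the boundary. Poisson's formula gives $f_j\le4M_j/r_l$ on $D_l$ for $l\ge j$. We claim that
$$h(x)\ge f_j(x)-\frac{M_j}8\sum_{l\ge j}\frac1{|x-x_l|}\quad\text{in }E_{\rho_j}.$$
Indeed, the right side is nonpositive on these balls, and off them both sides are harmonic, so the maximum principle applies. Averaging over $|x|=\rho_{j+1}$ gives
$$M_{j+1}\ge M_j\Big(1-\frac18\Big(1+\sum_{l>j}\frac{2r_j}{r_l}\Big)\Big)\ge\frac34M_j .$$
But $h=O(\om_0)$ would imply $M_j=O(2^{-j/2})$, and $\frac34>2^{-1/2}$. By Theorem \ref{th3}(i), $(V_\infty)$ fails, so \eqref{sys} has no positive solution for any $\e>0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} A. Ambrosetti and E. Colorado, Standing waves of some coupled nonlinear Schr\"odinger equations, J. London Math. Soc. 75 (2007), 67--82.

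\bibitem{AW} X. An and C. Wang, Nonstandard solutions for a perturbed nonlinear Schr\"odinger system with small coupling coefficients, arXiv:1807.05644.

\bibitem{BB} S. Bae and J. Byeon, Standing waves of nonlinear Schr\"odinger equations with optimal conditions for potential and nonlinearity, Commun. Pure Appl. Anal. 12 (2013), 831--850.

\bibitem{BC} H. Brezis and X. Cabr\'e, Some simple nonlinear PDE's without solutions, Boll. Unione Mat. Ital. (8) 1-B (1998), 223--262.

\bibitem{BL} H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{BS} J. Busca and B. Sirakov, Symmetry results for semilinear elliptic systems in the whole space, J. Differential Equations 163 (2000), 41--56.

\bibitem{By} J. Byeon, Semi-classical standing waves for nonlinear Schr\"odinger systems, Calc. Var. Partial Differential Equations 54 (2015), 2287--2340.

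\bibitem{BJ} J. Byeon and L. Jeanjean, Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity, Arch. Ration. Mech. Anal. 185 (2007), 185--200.

\bibitem{CJSZ} T. Chen, Y. Jiang, M. Squassina and J. Zhang, Semiclassical states for coupled nonlinear Schr\"odinger equations with a critical frequency, arXiv:2207.03218.

\bibitem{CZ} Z. Chen and W. Zou, Standing waves for coupled nonlinear Schr\"odinger equations with decaying potentials, J. Math. Phys. 54 (2013), 111505; arXiv:1303.0099.

\bibitem{DF} M. del Pino and P. Felmer, Local mountain passes for semilinear elliptic problems in unbounded domains, Calc. Var. Partial Differential Equations 4 (1996), 121--137.

\bibitem{DPY} Y. Deng, S. Peng and X. Yang, Existence and decays of solutions for fractional Schr\"odinger equations with decaying potentials, arXiv:2302.05848.

\bibitem{DFP} B. Devyver, M. Fraas and Y. Pinchover, Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon, J. Funct. Anal. 266 (2014), 4422--4489.

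\bibitem{EGBB} B. Esry, C. Greene, J. Burke and J. Bohn, Hartree--Fock theory for double condensates, Phys. Rev. Lett. 78 (1997), 3594--3597.

\bibitem{GSV} A. Grigor'yan, Y. Sun and I. Verbitsky, Superlinear elliptic inequalities on manifolds, J. Funct. Anal. 278 (2020), 108444.

\bibitem{IT} N. Ikoma and K. Tanaka, A local mountain pass type result for a system of nonlinear Schr\"odinger equations, Calc. Var. Partial Differential Equations 40 (2011), 449--480.

\bibitem{KLS} V. Kondratiev, V. Liskevich and Z. Sobol, Second-order semilinear elliptic inequalities in exterior domains, J. Differential Equations 187 (2003), 429--455.

\bibitem{K} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Ration. Mech. Anal. 105 (1989), 243--266.

\bibitem{LW} T.-C. Lin and J. Wei, Spikes in two-component systems of nonlinear Schr\"odinger equations with trapping potentials, J. Differential Equations 229 (2006), 538--569.

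\bibitem{MPS} E. Montefusco, B. Pellacci and M. Squassina, Semiclassical states for weakly coupled nonlinear Schr\"odinger systems, J. Eur. Math. Soc. 10 (2008), 47--71.

\bibitem{MVS} V. Moroz and J. Van Schaftingen, Semiclassical stationary states for nonlinear Schr\"odinger equations with fast decaying potentials, Calc. Var. Partial Differential Equations 37 (2010), 1--27.

\bibitem{MVS2} V. Moroz and J. Van Schaftingen, Semi-classical states for the Choquard equation, Calc. Var. Partial Differential Equations 52 (2015), 199--235.

\bibitem{S} B. Sirakov, Least energy solitary waves for a system of nonlinear Schr\"odinger equations in $\R^n$, Comm. Math. Phys. 271 (2007), 199--221.

\end{thebibliography}

\end{document}
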